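# Threshold and scaling laws for rumor propagation on small worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the Maki–Thompson rumor model on Watts–Strogatz networks and on dynamic small worlds. We find a necessary and sufficient condition for the rumor to reach a finite fraction of the population. On dynamic small worlds it gives the exact critical randomness $p_c=1/(2m_K)$, where $m_K$ is the mean outbreak size on the ordered lattice. Around the transition, the duration $T$ and the peak $N_I$ of a localized outbreak of size $N_R$ both scale as $N_R^{1/2}$, with explicit limit laws and $\langle T\rangle\langle N_I\rangle\simeq 2\pi N_R$. This corrects the exponent $2/3$ inferred for $T$ from simulations. We also prove that the critical randomness decays exponentially with the connectivity.

## I. Introduction

People talk mostly within their own circles and only occasionally to someone far away. Two simple geometries describe this situation. A small-world network (SWN) is a ring lattice in which a fraction $p$ of the links has been permanently redirected at random [1]. In a dynamic small world (DSW) the lattice is intact, but each contact goes to a random individual with probability $p$ [2].

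Zanette simulated the rumor model of Maki and Thompson [3] on both geometries, with $N$ individuals and $2K$ lattice neighbors each [4,5]. For $K=2$ he found a transition from localization to propagation at $p_c\approx0.19$ on SWNs and at $p_c\approx0.06$ on DSWs. At $p_c$ the final size $N_R$ had a power-law distribution with exponent close to $1.5$. On SWNs this law was cut off near $N^{0.5}$, the mean informed fraction grew as $(p-p_c)^\gamma$ with $\gamma\approx2.2$, and $p_c$ seemed to decay as a power of $K$. For localized outbreaks he reported a duration $T\sim N_R^{\tau}$ and a peak $N_I\sim N_R^{\nu}$, with $\nu\approx1/2$ and $\tau\approx2/3$ ($\tau\approx0.57$ on supercritical DSWs).

Much less has been proved. The closest result is that of Agliari, Pachon, Rodriguez and Tavani [6] for Newman–Watts networks, where shortcuts are added to an intact ring. They show that $N_R$ is at most logarithmic below one shortcut density, and at least a power of $N$, with positive probability, above another. This leaves open both the intermediate range and the linear growth of $N_R$. Survival criteria are known on trees [7]. For the ring without shortcuts, the case $K=1$ is solved in Ref. [8], where simulations also indicate that propagation requires $K$ of order $\ln N$.

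For ordinary epidemics, the standard method is to regard local outbreaks as the individuals of a branching process [9,10], and we adopt this idea. The difficulty is that the rumor model is not monotone [11]. A call that arrives from elsewhere can stop some spreaders and thereby prolong the activity of others. We deal with this through a pathwise inequality that needs no monotonicity.

In the next section we define the model and state the threshold theorem. Section III gives the scaling laws for $T$ and $N_I$. Section IV contains exact formulas for DSWs, and Sec. V treats the dependence on $K$. The longer proofs are in the appendices.

## II. Model and propagation threshold

Each individual is susceptible, infected or refractory, and is called *informed* in the last two cases. Initially one random individual is infected and the rest are susceptible. At each step a random infected individual contacts a partner. If the partner is susceptible, the contact *succeeds* and the partner becomes infected. Otherwise it *fails* and the caller becomes refractory. Every informed individual fails exactly once, so the process lasts $2N_R-1$ steps [5].

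Let $n_I$ be the current number of infected individuals. As in Ref. [5], we put

$$T=\sum_{\rm steps}\frac1{n_I},\qquad N_I=\max n_I,\qquad r=\frac{\langle N_R\rangle}{N}. \tag{1}$$

The same sequence of steps is obtained if each infected individual makes contacts at unit rate in continuous time. We use this version in the proofs.

On a DSW, the partner is one of the $2K$ nearest neighbors with probability $1-p$, and a uniformly chosen node otherwise. On a SWN, each of the $K$ clockwise links of each node is rewired independently with probability $p$. Its *tail* stays at that node and its *head* moves to an independent uniform node. A caller chooses uniformly among her links. We assume $0<p<1$, and $K\ge2$ for SWNs. Unlike Ref. [5], we do not discard networks with double links or disconnected parts; restricted ensembles are discussed in Appendix A5.

A *local outbreak* is the process started from node $0$ of the infinite line, with successful long-range contacts counted but not followed. We call these contacts *jumps*.

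On a DSW every long-range contact of a local outbreak is a jump, and there is only one type of outbreak. On a SWN, each link of the line is replaced by a tail with probability $p$, and each node receives a Poisson number of heads with mean $pK$. The first contact through any such end is a jump, and later contacts through it fail. There are then three types of outbreak:

- Type 0 is the outbreak just described.
- In type 1, node $0$ has an extra head, which is already used. This type is started by a jump through a tail.
- In type 2, a uniformly chosen clockwise link of node $0$ is rewired, and its tail is already used. This type is started by a jump through a head.

The *tree process* begins with an outbreak of type 0, and each jump starts an independent outbreak on a new line. Let $f(n)$ be the probability that it informs $n$ individuals, and let $\rho=1-\sum_nf(n)$.

For $a,b\in\{1,2\}$, let $M_{ab}>0$ be the mean number of type-$b$ outbreaks started by one of type $a$. Let $\lambda(p)$ be the largest eigenvalue of $M$. On a DSW, $\lambda$ is just the mean number of jumps. We call $p$ *critical* if $\lambda(p)=1$.

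The letters $c$ and $C$ denote positive constants that may change from line to line. Except in Sec. V and Appendix C, they may depend on $K$ and on a compact range of $p$.

**Theorem 1.** *Fix $K$ and $p$, and let $N\to\infty$.*

*(a) For each $n$, $P(N_R=n)\to f(n)$, and the law of the evolution of $n_I$ on this event converges to that of the tree process.*

*(b) If $\lambda\le1$, then $\rho=0$ and $N_R$ is bounded in probability. If $\lambda>1$, put $\varepsilon=\min(\lambda-1,1)$. Then $\rho\ge c\varepsilon$, and there is $\delta'>0$ such that*

$$P(N_R\ge\delta N,\ N_I\ge\delta'N)\to\rho,\qquad \delta=\frac{c\,\varepsilon}{\ln^2(2/\varepsilon)}. \tag{2}$$

*(c) If $\lambda=1$ and $\eta>0$, then for large $N$*

$$P(N_R\ge n)\ge\frac{c}{\sqrt n\,\ln N}\qquad\text{for all } n\le N^{2/3-\eta}. \tag{3}$$

*(d) On SWNs, $\lambda$ is analytic in $p$, smaller than $1$ near $p=0$, and larger than $1$ near $p=1$. The set of critical points is therefore finite and nonempty.*

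Parts (a) and (b) establish the gap between small and large outbreaks seen in simulations. An outbreak either stays bounded or becomes macroscopic. Both parts also hold on Newman–Watts networks, where they replace the two sufficient conditions of Ref. [6] by one exact criterion and give linear growth. Part (c) shows that the critical tail persists, up to a logarithm, far beyond $N^{1/2}$.

## III. Duration and peak of localized outbreaks

By Theorem 1(a), the small-$N_R$ regime of a large system is described by the tree process. To reduce it to a single type, we group outbreaks into *families*. On a DSW a family is one outbreak. On a SWN it is an outbreak of type 0 or 1, together with all the descendants reached through type-2 outbreaks only. Families are independent, and all but the first have the same law.

Let $\kappa$ be the number of individuals in a family and $\xi$ the number of families it starts. Put $G(x,y)=\langle x^\kappa y^\xi\rangle$, and define $G_0$ in the same way for the first family. We call $p$ *regular* if there are $x_*,y_*>0$ such that

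$$G(x_*,y_*)=y_*,\qquad \partial_yG(x_*,y_*)=1, \tag{4}$$

and $G,G_0$ are finite at some point with $x>x_*$ and $y>y_*$.

Let $\mathcal E$ be the maximum of a standard Brownian excursion, which has the same law as the range of a Brownian bridge [12]:

$$P(\mathcal E\le s)=1+2\sum_{j\ge1}(1-4j^2s^2)e^{-2j^2s^2},\qquad\langle\mathcal E\rangle=\sqrt{\pi/2}. \tag{5}$$

**Theorem 2.** *In both geometries, every critical point lies in an open interval of regular values. For regular $p$, as $n\to\infty$,*

$$f(n)\simeq C\,n^{-3/2}x_*^{-n}, \tag{6}$$

*with $x_*=1$ at a critical point. Moreover, there is a constant $A>0$ such that, in the tree process conditioned on $N_R=n$,*

$$\frac{N_I}{\sqrt n}\to A\,\mathcal E,\qquad \frac{T}{\sqrt n}\to\frac4A\,\mathcal E. \tag{7}$$

*Each limit holds separately in law, with convergence of the means. In particular,*

$$\langle T\rangle\langle N_I\rangle\simeq2\pi N_R. \tag{8}$$

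The proof is in Appendix B, where $A$ is also given. Equation (8) has no adjustable parameter and does not depend on $p$, on $K$, or on the geometry.

Thus $\tau=\nu=1/2$, as for an unbiased random walk. Reference [5] noted that its measured $\tau$ disagreed with the random-walk value. That exponent was reported to be the same for all $0<p<p_c$, so it cannot be the asymptotic one throughout that range. We show next that on DSWs every supercritical $p$ is regular, which also excludes $\tau\approx0.57$.

## IV. Exact results on dynamic small worlds

Let $g(z)=\langle z^\kappa\rangle$ be the generating function of the final size on the ordered infinite lattice, and let $m_K=g'(1)$. Its radius of convergence $R$ exceeds $1$ (Appendix C1).

**Theorem 3.** *On a DSW there is exactly one critical point,*

$$p_c=\frac1{2m_K}, \tag{9}$$

*and $\rho>0$ if and only if $p>p_c$. For every $p$,*

$$f(n)=\frac{1-p}{p\,(2n-1)}\,[z^n]\,\bigl(1-p+p\,g(z)\bigr)^{2n-1}, \tag{10}$$

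*where $[z^n]$ extracts the coefficient of $z^n$. There is $p_0<p_c$ such that every $p\in(p_0,1)$ is regular. As $p\downarrow p_c$,*

$$\rho\simeq\frac{4m_K^2(2m_K-1)}{\langle\kappa(2\kappa-1)\rangle}\,(p-p_c),\qquad \liminf_{N\to\infty}r\ge \frac{c\,(p-p_c)^2}{\ln^2(p-p_c)}. \tag{11}$$

*Hence $\gamma\le2$. For $K=1$ we have $p_c=1/8$, $p_0=0$ and $\gamma=2$.*

*Proof.* Jumps do not change the state of a local outbreak. Its lattice contacts therefore form the ordered-lattice process, slowed by a factor $1-p$. There are exactly $2\kappa-1$ of them. Each is preceded by an independent geometric number of jumps, with generating function $w(y)=(1-p)/(1-py)$. Hence

$$G(x,y)=\frac{g(xw^2)}{w},\qquad \lambda=\frac{p}{1-p}\,(2m_K-1). \tag{12}$$

Equation (9) now follows from Theorem 1.

The function $F(x)=\sum_nf(n)x^n$ satisfies $F=G(x,F)$. With $w=w(F)$ and $z=xw^2$, this becomes

$$w=1-p+p\,g(z),\qquad F=g(z)/w .$$

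Regarding $w$ as a function of $z$, we have $(g/w)'=(1-p)g'/w^2$. Lagrange inversion gives

$$f(n)=\frac{1-p}{n}[z^{n-1}]\,g'w^{2n-2}=\frac{1-p}{np(2n-1)}[z^{n-1}]\,(w^{2n-1})',$$

which is Eq. (10).

Suppose that some $z\in(0,R)$ solves $\langle(2\kappa-1)z^\kappa\rangle=(1-p)/p$. With $w=1-p+pg(z)$, substitution shows that $x_*=z/w^2$ and $y_*=g(z)/w$ satisfy Eq. (4), in the interior of the domain of $G$. The average on the left increases from $0$ and equals $(1-p_c)/p_c$ at $z=1<R$. A solution therefore exists for all $p$ above some $p_0<p_c$.

Expanding $1-\rho=G(1,1-\rho)$ to second order gives $\rho\simeq2(\lambda-1)/\langle\xi(\xi-1)\rangle$. At $p_c$,

$$\lambda'=\frac{4m_K^2}{2m_K-1},\qquad \langle\xi(\xi-1)\rangle=\frac{\langle2\kappa(2\kappa-1)\rangle}{(2m_K-1)^2}.$$

This proves the first part of Eq. (11). The second follows from $\liminf r\ge\rho\delta$.

Now let $K=1$. The origin informs one neighbor surely and the other with probability $1/2$. Every later node passes the rumor outward with probability $1/2$ [8]. Thus $g(z)=z^2/(2-z)^2$, which gives $m_1=4$ and $p_0=0$.

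To bound $r$ from above, draw the lattice choices of every node in advance, and let $\mathcal C(u)$ be the local outbreak from node $u$. A node informed by a neighbor can inform the next one only with its first lattice choice. A node informed from afar can succeed only with its first two. So the informed set is contained in $\bigcup_{j=0}^J\mathcal C(U_j)$, where $U_0$ is the origin and $U_1,\dots,U_J$ are the targets of the long-range contacts.

The $U_j$ are independent and uniform. With high probability the sets $\mathcal C(u)$ have average size $4+o(1)$ and maximal size $O(\ln N)$. By Jensen's inequality and the bounded-differences inequality, the union has at most $N(1-e^{-4J/N})+o(N)$ nodes, uniformly in $J\le2N$.

Each step is long-range with probability $p$, so $J=2pN_R+o(N)$. Therefore

$$N_R/N\le1-e^{-8pN_R/N}+o(1),$$

which implies $N_R/N\le16(p-p_c)+o(1)$ with high probability. Together with Theorem 1(a), this gives $\limsup r\le16\rho\,(p-p_c)\le C(p-p_c)^2$. ∎

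## V. Dependence on the connectivity

Simulations with $K\le10$ suggested that $p_c$ falls as a power of $K$ [4]. The asymptotic decay is much faster.

**Theorem 4.** *There are absolute constants $c,C>0$ with the following properties.*

*(a) For all $K$, $\;e^{cK}\le m_K\le1+2K\,8^K$.*

*(b) For large $K$, every critical point of either geometry satisfies*

$$cK^{-2}8^{-K}\le p_c\le e^{-cK}. \tag{13}$$

*(c) On the ring without shortcuts, with probability tending to one, $N_R\le\sqrt N$ if $K\le\frac15\ln N$, and $N_R\ge cN$ if $C\ln N\le K\le\sqrt N$.*

The proof is in Appendix C. Part (c) confirms the logarithmic scale found numerically in Ref. [8].

## VI. Conclusion

We have shown that a single number, $\lambda$, decides whether a rumor on a small world stays bounded or can reach a finite fraction of the population. On DSWs, the count of $2\kappa-1$ lattice contacts turns this criterion into an exact critical point and an exact size distribution. Near the transition, quenched and dynamic disorder have the same exponents $\tau=\nu=1/2$, the same limit laws and the same amplitude relation (8).

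Several questions remain open. On SWNs we have proved that there are finitely many critical points, but not that there is only one. We have not shown that every $p$ is regular, nor that the particular values $0.05$ and $0.3$ simulated on SWNs are. The bound $\gamma\le2$ extends to SWNs at any critical point where $\lambda'>0$, by Theorem 1(b), but equality is proved only for DSWs with $K=1$. Finally, we have bounded the size of a macroscopic outbreak without determining its limit.

## Appendix A: Proof of Theorem 1

### 1. Blocks

Draw three lists in advance for each node. The first contains its waiting times. The second contains independent uniform choices among its remaining lattice links. The third says whether each contact uses the next lattice choice or is long-range and, on a SWN, through which end.

A node makes at most $2K+1$ lattice contacts. Call the gap between two consecutive nodes a *cut* if none of the first $2K+1$ lattice choices of any node crosses it. A gap is a cut with probability at least $2^{-2K(2K+1)}$ on a DSW, and at least $p^{K(K+1)/2}$ on a SWN. Gaps spaced $3K$ apart are independent.

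The cuts divide the ring into *blocks*, which interact only through long-range contacts. The *size* of a block is its number of nodes and shortcut ends, and it has an exponential tail. So do the size and the number of jumps of a local outbreak (on a DSW, use Eq. (12)).

The *entry points* are the nodes on a DSW, and the heads and tails on a SWN. On the ring, a jump means any long-range contact (DSW) or the first contact along a shortcut (SWN). Given the lists and the positions of the ends, tails and heads are paired uniformly. A jump therefore lands on a uniform node (DSW) or on a uniform unused end of the opposite kind (SWN).

Let $Mv=\lambda v$ with $\min_av_a=1$. For an entry point $e$, let $X(e)$ be the sum of $v_b$ over the jumps of the local outbreak that the lists produce from $e$. Here $b$ is the type of outbreak that the jump starts. On the line, $\langle X\rangle=\lambda v_a$ for type $a$.

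Given $1\le h\le C\ln N$, the following holds with probability tending to one.

> (E) There are at least $cN$ entry points of each type. Their averages of $\min(X,h)$, $\mathbf 1_{X=0}$ and $\mathbf 1_{\text{block size}>h}$ are within $N^{-2/5}$ of the corresponding means on the line.

To see this, suppose first that the numbers of heads are independent Poisson variables. Seen from a head or a tail, the line then has exactly the law prescribed for type 1 or 2. With high probability, each sum in (E) equals a sum over nodes of terms of size $O(\ln^2N)$ that depend only on data within distance $O(\ln N)$. Its variance is $N(\ln N)^{O(1)}$, and Chebyshev's inequality applies.

The true heads are obtained, with high probability, by adding or deleting at most $\sqrt N\ln N$ random heads. Each such change affects one block, and alters each sum by $O(\ln^2N)$. This proves (E).

### 2. A lower bound on the infected population

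Let $e_0$ be the origin, and let the $j$th jump land at $e_j$, of type $a_j$. Call this jump a *collision* if its target block has been reached before. Define

$$W_J=\min(X(e_0),h)+\sum_{j=1}^J\Bigl[\min(X(e_j),h)-v_{a_j}-3h\,\mathbf 1_{\text{jump }j\text{ is a collision}}\Bigr].$$

If $J(t)$ is the number of jumps up to time $t$, then

$$h\,n_I(t)\ge W_{J(t)}. \tag{A1}$$

Indeed, call a reached block *clean* if no collision has left it or landed in it by time $t$. Every jump from a clean block has succeeded, and nothing from outside has changed its state since it was entered. Its history is therefore exactly that of its local outbreak.

Each collision spoils at most three indices $j$: its own, and those of the first entries into its source and target blocks. The penalty $3h$ cancels their contributions $\min(X,h)$. The remaining indices correspond to distinct clean blocks. At most $n_I(t)$ of these blocks are still active, and each contributes at most $h$. The others have made all their jumps, so their values of $X$ add up to at most $\sum_{j=1}^{J(t)}v_{a_j}$. This proves Eq. (A1). In particular, the rumor cannot die while $W>0$.

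Assume (E). Before the $j$th jump at most $j$ blocks have been reached. The fraction of entry points of either type that lie in them is at most

$$u=C\,(jh/N+e^{-ch}+N^{-2/5}).$$

All used ends lie in these blocks. So the jump is a collision with probability at most $u$, and its landing point is within total variation distance $u$ of uniform. For $\lambda\ge1$ we obtain

$$\langle W_j-W_{j-1}\mid\text{past}\rangle\ge\lambda-1-Ch\,(jh/N+e^{-ch}+N^{-2/5}). \tag{A2}$$

The increments are bounded by $Ch$. After the last jump we extend $W$ with increments $+1$.

### 3. Parts (a), (b) and (c)

Fix $J_0$. Up to $o(1)$ in total variation, the first $J_0$ jumps land at independent uniform entry points. The blocks they enter are then distinct, and are distributed as independent blocks of the line. Thus the process up to jump $J_0$ converges to the tree process. This proves (a). The standard criterion for branching processes gives $\rho>0$ if and only if $\lambda>1$.

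Let $\lambda>1$. For $s=c\varepsilon$ and an outbreak of type $a$,

$$\langle e^{-sX}\rangle\le1-s\lambda v_a+Cs^2\le e^{-sv_a}.$$

The extinction probability from type $a$ is therefore at most $e^{-sv_a}$, and $\rho\ge c\varepsilon$.

Take $h=C_1\ln(2/\varepsilon)$ and $\delta_0=c_1\varepsilon/h^2$, with $C_1$ large and $c_1$ small. For large $N$ the drift (A2) is at least $\varepsilon/2$ for $j\le\delta_0N$. Azuma's inequality gives

$$P\bigl(W_J\le\varepsilon J/4\text{ for some }J\in[J_0,\delta_0N]\bigr)\le\sum_{J\ge J_0}e^{-c\varepsilon^2J/h^2}.$$

Outside this event, Eq. (A1) shows that a rumor making $J_0$ jumps goes on to make $J=\lfloor\delta_0N\rfloor$ jumps. In that case $N_R\ge J/2$ and $N_I\ge\varepsilon J/(4h)$. Letting $N\to\infty$ and then $J_0\to\infty$ gives the lower bound in Eq. (2). The upper bound follows from (a).

For (c) we use an optional-stopping argument like that of Ref. [13]. Take $h=C_1\ln N$ and $L=C_2h\sqrt n$, with $C_1,C_2$ large. During the first $2n$ jumps the drift is at least $-\theta$, where $\theta=Ch(nh/N+N^{-2/5})$. For $n\le N^{2/3-\eta}$, both $\theta L$ and $\theta h^2$ tend to zero. Each increment has conditional second moment at least $c$, because $X(e_j)=0$ with probability at least $c$.

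Condition on $W_0\ge1$, which has probability at least $c$. Let $J_*$ be the first exit of $W$ from $(0,L)$, capped at $2n$, and put $q=P(W_{J_*}>0)$. Optional stopping for $W$ and for $W^2$ gives

$$2Lq\ge1-\theta\langle J_*\rangle,\qquad (c-2\theta L)\langle J_*\rangle\le4L^2q+Ch^2 .$$

Hence $q\ge1/(4L)$ for large $N$. After reaching $L$, the walk stays positive up to index $2n$ with probability at least $1/2$, by Azuma's maximal inequality. So there are at least $2n$ jumps with probability at least $c/L$, and then $N_R\ge n$.

### 4. Part (d)

Let $\omega$ be the piece of network between the nearest gaps, on the two sides of the origin, across which every link is rewired. Then $M_{ab}=\sum_\omega P_p(\omega)M_{ab}(\omega)$, where $M_{ab}(\omega)$ does not depend on $p$ and is at most the size $|\omega|$.

The weight $P_p(\omega)$ is a constant times $p^i(1-p)^je^{-pKl}$, with $i,j,l\le C|\omega|$. For complex $p'$ near $p$ we thus have $|P_{p'}(\omega)|\le P_p(\omega)e^{C|p'-p||\omega|}$. Since $|\omega|$ has an exponential tail, $M$ is analytic, and so is its simple eigenvalue $\lambda$. Appendix C1 shows that $\lambda<1$ for small $p$.

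At $p=1$ an outbreak is a single node with one used end and $d$ unused ends. Its mean number of jumps is

$$\psi(d)=\sum_{j=1}^d\prod_{i=1}^j\Bigl(1-\frac i{d+1}\Bigr).$$

This function is increasing, with $\psi(1)=1/2$, $\psi(2)=8/9$ and $\psi(3)=39/32$. For either type and $K\ge2$, the variable $d-1$ dominates a Poisson variable of mean $2$. Both row sums of $M$ are therefore at least

$$e^{-2}\Bigl(\frac12+\frac{16}9\Bigr)+(1-3e^{-2})\,\frac{39}{32}>1.03 .$$

By Fatou's lemma they exceed $1$ for $p$ near $1$, and then $\lambda>1$. ∎

### 5. Other network ensembles

Two independent runs on the same network converge to independent tree processes. The probabilities in (a), conditioned on the network, therefore converge in mean square. It follows that (a) and (b) remain true after conditioning on any network property whose probability stays bounded away from zero. The absence of loops and double links is such a property.

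A Newman–Watts network is obtained by this conditioning from an intact ring with a Poisson number of shortcuts between independent uniform nodes. The cuts are as on a DSW, there is one type of end, and the ends are paired uniformly. The proofs of (a) and (b) are otherwise unchanged.

## Appendix B: Proof of Theorem 2

Limit laws of this kind are classical for the height and width of conditioned Galton–Watson trees [14]. Here we condition on the number of individuals, not of families, and we need the infected population in real time. We use exponential tilting [15], a martingale decomposition from the theory of general branching processes [16], and the comparison of heights with the depth-first walk [17].

### 1. Regularity and tilting

At a critical point $M_{22}<1$. Choose $s>1$ close to $1$, so that the generating function of the type-2 offspring of a type-2 outbreak is smaller than $s$ at $s$. This inequality survives if we insert weights $x,y>1$, close to $1$, for individuals and for type-1 offspring. Iterating it shows that $G$ and $G_0$ are bounded near $(1,1)$, uniformly for nearby $p$. They are also continuous in $p$. On a DSW these facts follow from Eq. (12).

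At criticality $\langle\xi\rangle=M_{11}+M_{12}M_{21}/(1-M_{22})=1$, so $(1,1)$ solves Eq. (4). The Jacobian of that system is $\partial_xG\,\partial_y^2G>0$. By the implicit function theorem, all nearby $p$ are regular.

For regular $p$, multiply the law of an ordinary family by $x_*^\kappa y_*^{\xi-1}$, and that of the first family by $x_*^\kappa y_*^\xi/G_0(x_*,y_*)$. The probability of a finite tree is multiplied by $x_*^{N_R}/G_0(x_*,y_*)$, so its law given $N_R$ is unchanged. We work with these tilted laws from now on.

They have $\langle\xi\rangle=1$, and $\kappa$ and $\xi$ have exponential moments. A family makes $2\kappa-1+\xi$ contacts. Given their sequence, the waiting times are still exponential, so the lifetime $D$ of the family also has an exponential moment.

Let $Y(u)$ be the number of infected individuals in a family at age $u$. Let $a_1<\dots<a_\xi$ be the ages at which it starts new families. Define

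$$\mu=\langle\kappa\rangle,\qquad\sigma^2={\rm Var}\,\xi>0,\qquad\beta=\Bigl\langle\sum_ia_i\Bigr\rangle,\qquad A=\frac{2\sigma\sqrt\mu}{\beta}.$$

Each contact contributes $1$ on average to $\int Y\,du$, so

$$\Bigl\langle\int Y\,du\Bigr\rangle=\langle2\kappa-1+\xi\rangle=2\mu. \tag{B1}$$

The size of a tree grown from an ordinary family has generating function $F=G(x,F)$. The tilted $G$ has nonnegative coefficients, vanishes at $x=0$, and is analytic beyond $(1,1)$. At that point $G=\partial_yG=1$ and $\partial_y^2G>0$. Also, $F$ is aperiodic, since childless families of sizes $2$, $3$ and $4$ occur.

Under these conditions $F$ has a unique dominant singularity, of square-root type, at $x=1$ (Theorem VII.3 of Ref. [18]). The same then holds for $G_0(x,F(x))$. Thus $P(N_R=n)\simeq Cn^{-3/2}$, and undoing the tilt gives Eq. (6).

Call an event *negligible* if its intersection with $\{N_R=n\}$ has probability smaller than every power of $n$. Such an event also has superpolynomially small probability after conditioning on $N_R=n$.

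Put $\ell=\ln^2n$. On $\{N_R=n\}$ there are at most $n$ families, and outside a negligible event all of them have $\kappa,\xi,D\le\ell$. We apply Azuma's inequality below after this truncation, which changes the conditional means by only $O(e^{-c\ell})$.

### 2. The walk of pending families

List the families $0,1,\dots,k$ either in order of birth or in depth-first order, revealing the whole history of each when it is listed. In both orders the histories are independent, and the walk

$$S_j=\xi_0+\sum_{i=1}^j(\xi_i-1)$$

first reaches $0$ at $j=k$. The joint law of $S$ and $N_R$ is thus the same for both orders. On $\{N_R=n\}$, outside a negligible event, $k\simeq n/\mu$ and $\sum_i(\xi_i-1)^2\simeq\sigma^2k$.

Condition on the first family and on the unordered collection of the others. All orderings for which $S$ first vanishes at $k$ are equally likely. By the cycle lemma, exactly $\xi_0$ cyclic shifts of any ordering have this property. We can therefore generate $S$ from a uniform permutation followed by a uniformly chosen admissible shift. The shift changes the range of the walk by $O(\xi_0)$, and the range of $S$ is its maximum.

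Partial sums of exchangeable variables converge to the Brownian bridge when their sum tends to $0$, the sum of their squares tends to $1$, and the largest tends to $0$ in modulus (Theorem 24.1 of Ref. [19]). Hence

$$\frac{\max S}{\sqrt n}\to\frac{\sigma}{\sqrt\mu}\,\mathcal E. \tag{B2}$$

For the centered permuted walk, the $j$th partial sum divided by $k-j$ is a martingale. Doob's inequality, applied from each end up to the midpoint, gives $\langle(\max S)^2\rangle=O(n)$. So the means in Eq. (B2) also converge.

### 3. The peak

Use the order of birth, with birth times $b_j$. For a function $\chi(u)$ of the history and age of a family, set to zero for $u<0$, put $Z(t)=\sum_j\chi_j(t-b_j)$. We need two choices:

$$\chi^{(1)}(u)=\#\{i:u-1<a_i\le u\},\qquad\chi^{(2)}(u)=Y(u)-\frac{2\mu}\beta\,\#\{i:a_i>u\}.$$

Then $Z^{(1)}(t)$ counts the births in $(t-1,t]$, and

$$Z^{(2)}(t)=n_I(t)-\frac{2\mu}{\beta}\,S_{j(t)},$$

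where $j(t)$ is the last family born by time $t$.

Let $\zeta(t)$ be the mean of $Z(t)$ for a tree grown from an ordinary family. It solves the renewal equation

$$\zeta(t)=\langle\chi(t)\rangle+\Bigl\langle\sum_i\zeta(t-a_i)\Bigr\rangle.$$

The kernel is a probability density with mean $\beta$ and an exponential moment, and $\langle\chi(t)\rangle=O(e^{-ct})$. In this situation $\zeta(t)=\beta^{-1}\int\langle\chi\rangle\,du+O(e^{-ct})$ (Theorem VII.2.10 of Ref. [20]). Thus $\zeta^{(1)}$ is bounded. By Eq. (B1), $\int\langle\chi^{(2)}\rangle du=0$, so $\zeta^{(2)}$ decays exponentially.

The variables

$$\Delta_j(u)=\chi_j(u)+\sum_i\zeta(u-a_{j,i})-\zeta(u),\qquad j\ge1,$$

have mean zero for each $u$. The terms containing $\zeta$ telescope, leaving only contributions from the first family:

$$Z(t)=\sum_{j=1}^k\Delta_j(t-b_j)+O(\ell).$$

Since $b_j$ is determined by the earlier families, this sum is a martingale, with truncated increments $O(\ell)$.

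For $\chi^{(1)}$ there are at most $n$ terms. By Azuma's inequality, outside a negligible event every unit time interval contains $O(\sqrt n\,\ell^2)$ births.

For $\chi^{(2)}$, the families born before $t-2\ell$ contribute $o(1)$ in total, and those born after $t$ contribute nothing. By the previous bound only $O(\sqrt n\,\ell^3)$ terms remain. Stop the martingale after that many of these terms and apply Azuma's inequality again. Outside a negligible event, $|Z^{(2)}(t)|\le n^{1/4}\ell^4$ at every multiple $t$ of $n^{-5}$ up to time $n\ell$.

Given $N_R=n$, the process has $2n-1$ holding times, each exponential with rate at most $n$. They all exceed $n^{-5}$ with probability $1-O(n^{-3})$, and then every state is seen on the grid. Hence, with this probability,

$$N_I=\frac{2\mu}\beta\max S+O(n^{1/4}\ell^4).$$

Both $N_I$ and $\max S$ are at most $n$, so the exceptional event does not affect the means. Equation (B2) now gives the first limit in Eq. (7).

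### 4. The duration

Now use depth-first order. For a family $j$ in generation $d$, the birth time $b_j$ is the sum of the ages $a_i$ along its ancestral line. Likewise, $S_{j-1}-1$ is the sum of the numbers $\xi-i$ of younger siblings along that line.

When we average a sum over all families of generation $d$, the pairs $(a_i,\xi-i)$ along the line become independent. Apart from the first, they have the law $\langle\sum_i\delta_{(a_i,\,\xi-i)}\rangle$. This is a probability law with exponential moments and mean $(\beta,\sigma^2/2)$.

Bernstein's inequality and a union bound over $d\le n$ show that, outside a negligible event, every family satisfies

$$b_j=\beta d+O(\ell\sqrt d),\qquad S_{j-1}=\tfrac12\sigma^2d+O(\ell\sqrt d).$$

The extinction time in continuous time is $T'=\max_jb_j+O(\ell)$. Therefore

$$T'=\frac{2\beta}{\sigma^2}\max S+O\bigl(\ell\sqrt{\max S}+\ell^2\bigr).$$

By Eq. (B2), $T'/\sqrt n\to2\beta\,\mathcal E/(\sigma\sqrt\mu)=4\mathcal E/A$. The means converge as well, because $\langle T'^2\rangle=O(n^2)$ controls the negligible event.

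Finally, given the sequence of steps, $T'$ has mean $T$ and variance $\sum n_I^{-2}\le T$. So $\langle T\rangle=\langle T'\rangle$ and $\langle(T-T')^2\rangle=O(\sqrt n)$, which gives the second limit in Eq. (7). Equation (8) follows from $4\langle\mathcal E\rangle^2=2\pi$. ∎

## Appendix C: Proof of Theorem 4

### 1. Upper bounds on local outbreaks

Divide the nodes to the right of the origin into *windows* of $K$ consecutive nodes. The rumor cannot skip a window.

As long as all lattice contacts from a window point to the left, there are fewer than $3K$ of them: at most $2K-1$ succeed and at most $K$ fail. Each points to the left with probability $1/2$. So, given the history up to the moment it is entered, a window stops the rumor with probability at least $2^{-3K}$. The same holds on the left. Hence $\kappa$ has an exponential tail, and the mean length of the interval it spans is at most $1+2K8^K$.

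This proves the upper bound in (a). Markov's inequality then gives the first claim of (c).

On a SWN the same argument applies to every window whose nodes retain all their lattice links. For $p\le1/(4K^2)$, alternate windows have this property independently, with probability at least $1/2$. Leaving out the windows next to $0$ and to $x$, we find that node $x$ is reached with probability at most $(1-8^{-K}/2)^{|x|/(2K)-3}$, even given the ends at $x$.

A node has at most $2pK$ unused ends on average. Summing over $x$ bounds both row sums of $M$, so

$$\lambda\le CpK^28^K .$$

Together with Eq. (9), this gives the lower bound in Eq. (13).

### 2. A growth estimate

Put $\epsilon=10^{-9}$. Call a node *good* if it has lost at most $\epsilon K$ lattice links and has at most $\epsilon K$ shortcut ends. Its degree then lies between $K$ and $3K$.

Divide the line into *cells* of $\lfloor K/2\rfloor$ consecutive nodes, and let $n_i$ be the final number of informed nodes in cell $i$. We claim that if all nodes of cells $i,\dots,i+7$ are good and $1\le k\le\epsilon K$, then

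$$P\bigl(n_i\ge k;\ n_{i+1},\dots,n_{i+7}<2k\bigr)\le6e^{-ck}. \tag{C1}$$

The conditional bounds below hold until one of the cells $i+1,\dots,i+7$ has $2k$ informed nodes. That never happens on the event in Eq. (C1), so Chernoff's bound can be applied to the process stopped at that moment.

A contact from one of the cells $i,\dots,i+3$ informs a new node of the next cell with probability at least

$$\frac{\lfloor K/2\rfloor-\epsilon K-2k}{3K}\ge\frac1{10}.$$

Every informed node makes at least one contact. Applying Chernoff's bound four times, we get $n_{i+4}\ge k/20^4$, except with probability $4e^{-ck}$.

The lattice neighbors of cell $i+4$ lie in cells $i+1,\dots,i+7$, which contain fewer than $14k$ informed nodes. A contact from cell $i+4$ is therefore a successful lattice contact with probability at least $1/2$. It fails with probability at most $(14k+\epsilon K)/K\le15\epsilon$.

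Since fewer than $14k$ lattice contacts from this cell succeed, it makes fewer than $60k$ contacts, except with probability $e^{-ck}$. The number of failures among them is dominated by a binomial variable of mean $900\epsilon k<k/(6\cdot20^4)$. Except with probability $e^{-ck}$, there are thus fewer than $k/20^4$ failures. But each of the $n_{i+4}$ informed nodes fails once. This contradiction proves Eq. (C1).

### 3. Lower bounds on local outbreaks

For every $p$, each node has degree at least $K$, so the $j$th step of a local outbreak fails with probability at most $j/K$. As $K\to\infty$, the first $K^{1/3}$ steps therefore all succeed with probability tending to one.

Let $0\le p\le\epsilon/4$. By Chernoff's bound, with high probability all nodes within distance $e^{c_1K}$ of the origin are good, for a small constant $c_1$.

In any fixed time, the number of contacts is bounded in probability uniformly in $K$, and with high probability none fails. The number of lattice neighbors informed by the origin therefore tends to infinity in probability. For any fixed $k_0$, one of the seven cells around the origin thus receives at least $k_0$ informed nodes with high probability.

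Apply Eq. (C1) with $k=k_0,2k_0,4k_0,\dots$, as long as $k\le\epsilon K$. At stage $s$ there are $O(s+1)$ possible cells. The total error is at most $C\sum_s(s+1)e^{-c2^sk_0}$, which is arbitrarily small for large $k_0$. So, with high probability, one of the first $O(\ln K)$ cells has at least $k_1=\lfloor\epsilon K\rfloor$ informed nodes.

Now take a union bound of Eq. (C1) with $k=k_1$, decreasing $c_1$ if necessary. Up to distance $e^{c_1K}$, every cell with at least $k_1$ informed nodes is followed within seven cells by another. Hence

$$\langle\kappa\rangle\ge e^{cK}, \tag{C2}$$

where $\kappa$ now denotes the size of a local outbreak of any type.

For $p=0$ this completes (a); small $K$ are covered by $m_K\ge2$. By Eq. (9), it also completes (b) for DSWs. On a ring with $C\ln N\le K\le\sqrt N$ the union bound covers all the cells, which gives $N_R\ge cN$ and completes (c).

It remains to count the jumps on a SWN. Whether a node is reached does not depend on its own number $H$ of unused heads, which is Poisson with mean $pK$. The node has at most $2K+1$ other links. Its first contact is therefore a jump with probability at least

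$$\Bigl\langle\frac H{2K+1+H}\Bigr\rangle=pK\Bigl\langle\frac1{2K+2+H}\Bigr\rangle\ge\frac{pK}{3K+2}\ge\frac p4 .$$

So the mean number $\Lambda$ of jumps from an outbreak of either type satisfies $\Lambda\ge p\langle\kappa\rangle/4$.

If $p\le\epsilon/4$, Eq. (C2) gives $\Lambda>1$ as soon as $p>4e^{-cK}$. If $p>\epsilon/4$, the initial run of successes gives $\langle\kappa\rangle+\Lambda\ge K^{1/3}/2$, so $\Lambda\ge pK^{1/3}/10>1$ for large $K$. In both cases both row sums of $M$ exceed $1$, and $\lambda>1$. This proves the upper bound in Eq. (13). ∎
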